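\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\Afr{{\mathfrak A}}
\newcommand\Cpx{{\mathbb C}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Rc{{\mathcal R}}
\newcommand\Uc{{\mathcal U}}
\newcommand\eps{\epsilon}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\supp{\operatorname{supp}}
\newcommand\sap{\sigma_{\mathrm{ap}}}

\begin{document}

\title[A short proof of simultaneous triangularization]{A short proof of simultaneous upper triangularization in a finite von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Charlesworth, Dykema, Sukochev and Zanin on simultaneous upper triangular forms for commuting operators in a finite von Neumann algebra. It rests on results of Brown and of Haagerup and Schultz about single operators, and on the Cholesky factorization of finite block matrices. The same proof is shown to apply to the Taylor functional calculus, which answers a question of the four authors.
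\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Commuting matrices are all upper triangular in some orthonormal basis. In such a basis, every polynomial in them splits into a diagonal matrix, which has the same eigenvalues, and a nilpotent one. Charlesworth, Dykema, Sukochev and Zanin~\cite{CDSZ} extended this splitting to finite von Neumann algebras. We give a short proof of their theorem.

Fix a von Neumann algebra $\Mcal\subseteq B(\Hc)$ with a faithful normal tracial state $\tau$. For $X\in\Mcal$, the eigenvalue distribution is replaced by the Brown measure $\nu_X$ of~\cite{B86}. Sums of generalized eigenspaces are replaced by the projections $P(X,B)$ of Haagerup and Schultz~\cite{HS09}, indexed by Borel sets $B\subseteq\Cpx$. The part of the nilpotent matrices is played by the \emph{s.o.t.-quasinilpotent} operators, namely, those with $\nu_X=\delta_0$. Dykema, Sukochev and Zanin~\cite{DSZ15} arranged the projections $P(X,B)$ along a Peano curve in order to write $X$ as a normal operator plus an s.o.t.-quasinilpotent one. See~\cite{DSZ15b} for holomorphic functions of $X$ and~\cite{N} for other orderings.

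Let $T=(T_1,\ldots,T_n)$ be a commuting tuple in $\Mcal$. Schultz~\cite{S06} associated to it a joint Brown measure $\nu_T$ on $\Cpx^n$ and joint Haagerup--Schultz projections $P(T:K)$, for Borel sets $K\subseteq\Cpx^n$. These are constructed again in Section~\ref{sec:joint}. Choose any continuous surjection
\[
\rho:[0,1]\to\prod_{j=1}^n\{z\in\Cpx\mid |z|\le\|T_j\|\}
\]
and put
\begin{equation}\label{eq:D}
q_t=P(T:\rho([0,t])),\qquad \Dc=W^*(\{q_t\mid 0\le t\le1\}).
\end{equation}
The $\tau$-preserving conditional expectation onto the abelian algebra $\Dc$ is written $\Ec_\Dc$.

\begin{thm}\label{thm:main}
Let $S=f(T)$, in any one of the following senses:
\begin{enumerate}[(i)]
\item\label{it:poly} $f$ is a polynomial in $n$ variables;
\item\label{it:Arens} $\Afr\subseteq\Mcal$ is a closed, commutative, unital subalgebra containing the $T_j$, $f$ is holomorphic near the joint spectrum $\sigma_\Afr(T)$, and $f(T)$ is given by the Arens functional calculus in $\Afr$;
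\item\label{it:Taylor} $f$ is holomorphic near the Taylor spectrum $\Sp(T)$, and $f(T)$ is given by the Taylor functional calculus.
\end{enumerate}
Then $N=\Ec_\Dc(S)$ satisfies
\[
\nu_N=\nu_S=f_*\nu_T\qquad\text{and}\qquad\nu_{S-N}=\delta_0.
\]
\end{thm}

Case~\eqref{it:poly} is Theorem~1.2 of~\cite{CDSZ}; in this case the equality $\nu_S=f_*\nu_T$ is due to Schultz. Case~\eqref{it:Arens}, with $\Afr$ generated by $T$, is Theorem~11.2 of~\cite{CDSZ}. Questions~11.6 and~11.7 of that paper ask about the Taylor calculus and about the Arens calculus in the bicommutant of $T$. Theorems~\ref{thm:main} and~\ref{thm:h} answer both affirmatively. We know of no earlier answer, and of no proof of the triangularization theorem other than the original one.

That proof replaces $S$ by its expectation onto $\Mcal\cap\Dc'$, using a determinant identity from~\cite{DSZ15}. It then disintegrates over $\Dc$, applies the reduction theory for Brown measure from~\cite{DNSZ16}, and studies sums and products of s.o.t.-quasinilpotent operators in the fibers. For holomorphic $f$, it also disintegrates an integral formula for the functional calculus.

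We need none of these steps. As in~\cite{DSZ15}, we approximate $N$ by step operators $N_F$, for which the Brown measure of $S-N_F$ lies in a small disk. The difficulty is to pass to the limit, because Brown measure is discontinuous, even in norm. Our main observation (Lemma~\ref{lem:key}) is that
\[
\beta(X)=\Big(\int_\Cpx|z|^2\,d\nu_X(z)\Big)^{1/2}
\]
satisfies $\beta(X+D)\le\beta(X)+\|D\|_2$ whenever $X$ is upper triangular and $D$ is diagonal. Indeed, Haagerup and Schultz expressed $\beta(X)$ as an infimum over similarities. Any similarity can be made block triangular, and then it leaves the diagonal of a step operator unchanged. The function $f$ is handled by adjoining $S$ to the tuple: the joint Brown measure of $(T,S)$ lives on the graph of $f$.

Section~\ref{sec:prelims} states the results about single operators that we quote. Section~\ref{sec:joint} constructs $\nu_T$ and $P(T:K)$, and Section~\ref{sec:spec} finds the Brown measure of $S$ on the range of $P(T:K)$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ut}. Section~\ref{sec:hfc} adds the corresponding result for tuples of functions. No result of~\cite{CDSZ}, \cite{DSZ15} or~\cite{S06} is assumed in the proofs.

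\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

We write $\|X\|_2=\tau(X^*X)^{1/2}$, and $f_*\mu$ for the push-forward of a measure $\mu$ under $f$. Projections are taken in $\Mcal$, and $q$ is \emph{$X$-invariant} if $Xq=qXq$. Meets and joins of $X$-invariant projections are $X$-invariant. We often use that
\begin{equation}\label{eq:Kap}
\tau(p\vee q)+\tau(p\wedge q)=\tau(p)+\tau(q),
\end{equation}
and that comparable projections with equal traces coincide.

For a projection $p\ne0$, let $\mu_X^p$ be $\tau(p)$ times the Brown measure of $pXp$, computed in $p\Mcal p$ with the normalized trace. Let $\mu_X^0=0$. Thus, $\mu_X^p$ has total mass $\tau(p)$, and $\mu_X^1=\nu_X$.

\subsection{Brown measure}

The probability measure $\nu_X$ is determined by
\[
\tau(\log|X-\lambda|)=\int_\Cpx\log|z-\lambda|\,d\nu_X(z),\qquad(\lambda\in\Cpx).
\]
It is supported in the spectrum of $X$, is invariant under similarity in $\Mcal$, and is translated when a scalar is added to $X$. For normal $X$ it is the spectral distribution. The next two facts are from~\cite{B86}; for the first, see also Proposition~2.24 of~\cite{HS07}.

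\begin{thm}[Brown]\label{thm:B}
Let $X\in\Mcal$.
\begin{enumerate}[(a)]
\item\label{it:block} If $p\le q$ are $X$-invariant projections, then $\mu_X^q=\mu_X^p+\mu_X^{q-p}$.
\item\label{it:Lidskii} $\tau(X)=\int_\Cpx z\,d\nu_X(z)$.
\end{enumerate}
\end{thm}

\subsection{Haagerup--Schultz projections}

The three parts of the following theorem are Theorem~1.1, Theorem~2.2 and Corollary~2.4 of~\cite{HS09}, in the numbering of the arXiv version.

\begin{thm}[Haagerup and Schultz]\label{thm:HS}
Let $X\in\Mcal$.
\begin{enumerate}[(a)]
\item\label{it:proj} For each Borel set $B\subseteq\Cpx$, there is a largest $X$-invariant projection $q=P(X,B)$ such that $\mu_X^q$ is concentrated in $B$. It has trace $\nu_X(B)$, and it is invariant under every operator commuting with $X$.
\item\label{it:powers} As $m\to\infty$, the spectral distribution of $|X^m|^{1/m}$ converges weakly to the push-forward of $\nu_X$ under $z\mapsto|z|$.
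\item\label{it:inf} $\beta(X)=\inf\{\|WXW^{-1}\|_2\mid W\in\Mcal\text{ invertible}\}$.
\end{enumerate}
\end{thm}

These results are stated in~\cite{HS09} for II$_1$-factors. As remarked in the introduction there, the general case follows by a trace-preserving embedding into such a factor. (The projections in~\eqref{it:proj} lie in $W^*(X)$, and the similarities constructed for~\eqref{it:inf} lie in $C^*(1,X)$.)

The next lemma is known; compare Lemma~3.3 of~\cite{S06}.

\begin{lemma}\label{lem:cut}
Let $q$ be $X$-invariant and put $q(B)=q\wedge P(X,B)$. Then $\tau(q(B))=\mu_X^q(B)$. Moreover, $q(B\cup C)=q(B)\vee q(C)$ for disjoint Borel sets $B$ and $C$.
\end{lemma}

\begin{proof}
By Theorems~\ref{thm:B}\eqref{it:block} and~\ref{thm:HS}\eqref{it:proj}, an $X$-invariant projection $p$ lies under $P(X,B)$ if and only if $\mu_X^p$ is concentrated in $B$. Hence, for $q\ne0$, $q(B)$ is the Haagerup--Schultz projection of $Xq$ in $q\Mcal q$, which gives its trace. The same criterion shows $q(B)\wedge q(C)=0$. By~\eqref{eq:Kap}, the subprojection $q(B)\vee q(C)$ of $q(B\cup C)$ has trace $\mu_X^q(B\cup C)$, so the two are equal.
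\end{proof}

\section{Joint Brown measures and decomposing projections}\label{sec:joint}

This section recovers the objects of~\cite{S06} that appear in Theorem~\ref{thm:main}. As in~\cite{S06} and~\cite{CDSZ}, we start from \emph{rectangles} $R=B_1\times\cdots\times B_n$ with Borel sides, for which we set
\[
P_0(R)=\bigwedge_{j=1}^nP(T_j,B_j).
\]
For open sets $U\subseteq\Cpx^n$, and then for Borel sets $K\subseteq\Cpx^n$, define
\begin{equation}\label{eq:P}
P(T:U)=\bigvee_{\substack{R\subseteq U\\ R\text{ a rectangle}}}P_0(R),\qquad
P(T:K)=\bigwedge_{\substack{U\supseteq K\\ U\text{ open}}}P(T:U).
\end{equation}
The two formulas agree on open sets. The projection $P(T:K)$ increases with $K$, and it is invariant under every operator that commutes with all the $T_j$.

\begin{prop}\label{prop:joint}
There is a unique Borel probability measure $\nu_T$ on $\Cpx^n$ with $\nu_T(R)=\tau(P_0(R))$ for all rectangles $R$. Its marginals are the measures $\nu_{T_j}$. We have $\tau(P(T:K))=\nu_T(K)$ for all Borel sets $K$, and $P(T:R)=P_0(R)$ for all rectangles $R$.
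\end{prop}

\begin{proof}
Cut a rectangle $R$ into $R'$ and $R''$ by partitioning its $j$-th side. Lemma~\ref{lem:cut}, applied to $T_j$ and $q=\bigwedge_{i\ne j}P(T_i,B_i)$, gives
\[
P_0(R)=P_0(R')\vee P_0(R''),\qquad\tau(P_0(R))=\tau(P_0(R'))+\tau(P_0(R'')).
\]
Let $\Rc$ be the algebra of finite disjoint unions $A=\bigcup_kR_k$ of rectangles. Finitely many rectangles can always be cut into cells of one common grid. Therefore,
\[
P_0(A)=\bigvee_kP_0(R_k)\qquad\text{and}\qquad\nu(A)=\sum_k\tau(P_0(R_k))
\]
are well defined, $P_0$ turns finite unions into joins, and $\nu$ is a finitely additive probability with marginals $\nu_{T_j}$. By~\eqref{eq:Kap}, $\tau(P_0(A))\le\nu(A)$. Since $P_0(A)\vee P_0(A^c)=1$, we also have
\[
1\le\tau(P_0(A))+\tau(P_0(A^c))\le\nu(A)+\nu(A^c)=1.
\]
Thus, $\tau(P_0(A))=\nu(A)$ for all $A\in\Rc$.

Countable additivity follows by the classical compactness argument. If $C_j\subseteq B_j$ are compact, then $\nu(\prod B_j\setminus\prod C_j)\le\sum_j\nu_{T_j}(B_j\setminus C_j)$. So, given $A_k\downarrow\emptyset$ in $\Rc$ and $\eps>0$, there are compact sets $L_k\subseteq A_k$ in $\Rc$ with $\nu(A_k\setminus L_k)<2^{-k}\eps$. Some finite intersection of the $L_k$ is empty, whence $\lim_k\nu(A_k)\le\eps$. By Carath\'eodory's theorem, $\nu$ has a unique extension $\nu_T$ to the Borel sets.

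For $U$ open, $P(T:U)$ is the supremum of the increasing net of the $P_0(A)$ with $A\in\Rc$ and $A\subseteq U$. As $U$ is a countable union of rectangles and $\tau$ is normal, its trace is $\nu_T(U)$. Likewise, $P(T:K)$ is the infimum of a decreasing net, and its trace is $\inf_{U\supseteq K}\nu_T(U)=\nu_T(K)$. Finally, $P_0(R)\le P(T:R)$, and the traces agree.
\end{proof}

If $K$ is a countable disjoint union of rectangles $R_k$, then $\bigvee_kP_0(R_k)=P(T:K)$, again by comparing traces. This property, the values on rectangles and the second formula in~\eqref{eq:P} determine the projections of~\cite{S06} and~\cite{CDSZ} (see Theorem~1.1 of the latter). Our projections and measure are therefore the same as theirs.

\section{Joint spectra}\label{sec:spec}

The \emph{joint approximate point spectrum} $\sap(T)$ is the set of $z\in\Cpx^n$ for which there are unit vectors $\xi_k\in\Hc$ with $(T_j-z_j)\xi_k\to0$ for every $j$. It coincides with the left Harte spectrum. The following result is thus Proposition~8.6 of~\cite{CDSZ}, from whose proof we take the pigeonhole argument.

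\begin{prop}\label{prop:supp}
$\supp(\nu_T)\subseteq\sap(T)$.
\end{prop}

\begin{proof}
Let $z\notin\sap(T)$, and put $X_j=T_j-z_j$ and $M=\max_j\|X_j\|$. There is $\delta>0$ such that $\max_j\|X_j\xi\|\ge\delta\|\xi\|$ for all $\xi\in\Hc$. Given a unit vector $\xi$ and $m\ge1$, iteration yields a product $Y$ of $nm$ factors from $X_1,\ldots,X_n$ with $\|Y\xi\|\ge\delta^{nm}$. Some $X_j$ occurs at least $m$ times, and then $\|Y\xi\|\le M^{(n-1)m}\|X_j^m\xi\|$ by commutativity. Hence,
\begin{equation}\label{eq:lower}
\max_j\|X_j^m\xi\|\ge(3r)^m,\qquad\text{where }3r=\delta^nM^{1-n}.
\end{equation}

Let $R$ be the closed polydisk of radius $r$ about $z$, and suppose $q=P_0(R)\ne0$. The Brown measure of each $X_jq$ in $q\Mcal q$ is concentrated in the closed disk of radius $r$ about $0$. Let $e_{j,m}\le q$ be the spectral projection of $|(X_jq)^m|^{1/m}$ for $[0,2r]$. By Theorem~\ref{thm:HS}\eqref{it:powers}, $\tau(q-e_{j,m})\to0$, so $\bigwedge_je_{j,m}\ne0$ for large $m$. A unit vector in the range of this meet satisfies $\|X_j^m\xi\|\le(2r)^m$ for all $j$, contrary to~\eqref{eq:lower}. Thus, $\nu_T(R)=0$.
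\end{proof}

We will use only one property of the various functional calculi.

\begin{defi}
Let $S\in\Mcal$ commute with $T_1,\ldots,T_n$. A continuous function $f:\Cpx^n\to\Cpx$ is a \emph{symbol} for $S$ if $w=f(z)$ for every $(z,w)\in\sap(T,S)$.
\end{defi}

\begin{lemma}\label{lem:symbol}
In each case of Theorem~\ref{thm:main}, $S$ has a symbol that agrees with $f$ on $\supp(\nu_T)$.
\end{lemma}

\begin{proof}
In case~\eqref{it:poly}, $(T_j-z_j)\xi_k\to0$ for all $j$ implies $(S-f(z))\xi_k\to0$, so $f$ itself is a symbol.

In case~\eqref{it:Arens}, let $\Sigma=\sigma_\Afr$. For a tuple $X$ in $\Afr$, $\Sigma(X)$ is the set of values $\chi(X)$ at the characters $\chi$ of $\Afr$. It contains $\sap(X)$, because for $z\notin\Sigma(X)$ we can solve $\sum_jA_j(X_j-z_j)=1$ in $\Afr$. The Arens calculus satisfies $\chi(f(T))=f(\chi(T))$; see~\cite{Ar61} or Chapter~I, \S4 of~\cite{B67}. Hence,
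\begin{equation}\label{eq:graph}
\Sigma(T,S)=\{(z,f(z))\mid z\in\Sigma(T)\}.
\end{equation}

In case~\eqref{it:Taylor}, let $\Sigma=\Sp$. Again $\sap(X)\subseteq\Sigma(X)$, because exactness of the Koszul complex of $X-z$ makes the map $\xi\mapsto((X_j-z_j)\xi)_j$ injective with closed range. Taylor~\cite{T70} proved that $f(T)$ lies in the bicommutant of $\{T_1,\ldots,T_n\}$, which is a commutative subalgebra of $\Mcal$. He also proved (Theorem~4.8 there) that $\Sp(h(T))=h(\Sp(T))$ for every $\Cpx^k$-valued map $h$ holomorphic near $\Sp(T)$. Taking $h(z)=(z,f(z))$ gives~\eqref{eq:graph}.

In both cases, extend $f$ from the compact set $\Sigma(T)$ to a continuous function on $\Cpx^n$. This extension is a symbol by~\eqref{eq:graph}, and $\supp(\nu_T)\subseteq\Sigma(T)$ by Proposition~\ref{prop:supp}.
\end{proof}

\begin{prop}\label{prop:restrict}
Let $f$ be a symbol for $S$, let $K\subseteq\Cpx^n$ be a Borel set and let $q=P(T:K)$. Then $\mu_S^q=f_*(\nu_T|_K)$. In particular, $\nu_S=f_*\nu_T$.
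\end{prop}

\begin{proof}
Consider the commuting tuple $T'=(T_1,\ldots,T_n,S)$. The marginal of $\nu_{T'}$ on $\Cpx^n$ is $\nu_T$, since they agree on rectangles. By Proposition~\ref{prop:supp}, $\nu_{T'}$ is concentrated on the graph of $f$. So, for every Borel set $B\subseteq\Cpx$,
\[
\nu_{T'}(K\times B)=\nu_T(K\cap f^{-1}(B)).
\]
For open $U\supseteq K$, the first formula in~\eqref{eq:P} gives $P(T':U\times\Cpx)\le P(T:U)$, and therefore $P(T':K\times B)\le q$. Also, $P(T':K\times B)\le P(T':\Cpx^n\times B)=P(S,B)$. Since $q$ is $S$-invariant, Lemma~\ref{lem:cut} now yields
\[
\mu_S^q(B)=\tau(q\wedge P(S,B))\ge\tau(P(T':K\times B))=\nu_T(K\cap f^{-1}(B)).
\]
The two ends are measures in $B$ with the same total mass $\nu_T(K)$. Passing to complements shows that they are equal.
\end{proof}

\section{Simultaneous upper triangularization}\label{sec:ut}

Let $(q_t)_{0\le t\le1}$ be an increasing family of projections with $q_1=1$, and let $\Dc$ be the von Neumann algebra it generates. A partition $F=\{0=t_0<\cdots<t_m=1\}$ determines orthogonal projections
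\[
p_0=q_0,\qquad p_k=q_{t_k}-q_{t_{k-1}}\quad(1\le k\le m),
\]
with sum $1$. We ignore the indices $k$ for which $p_k=0$. Let $\Dc_F$ be the span of the $p_k$. The union of the algebras $\Dc_F$ is weakly dense in $\Dc$, so $\Ec_{\Dc_F}(X)\to\Ec_\Dc(X)$ in $\|\cdot\|_2$ for every $X\in\Mcal$. Here and below, limits are taken along the net of all partitions, ordered by refinement.

Let $\Uc_F\subseteq\Mcal$ be the algebra of operators that are block upper triangular with respect to $p_0,\ldots,p_m$, and let $\Phi_F(Y)=\sum_kp_kYp_k$. The map $\Phi_F$ is contractive for $\|\cdot\|_2$ and is multiplicative on $\Uc_F$. By Theorem~\ref{thm:B}\eqref{it:block},
\begin{equation}\label{eq:pinch}
\nu_Y=\sum_k\mu_Y^{p_k}=\nu_{\Phi_F(Y)},\qquad(Y\in\Uc_F).
\end{equation}

\begin{lemma}\label{lem:key}
Suppose every $q_t$ is $X$-invariant, and let $D\in\Dc$. Then
\[
\beta(X+D)\le\beta(X)+\|D\|_2.
\]
\end{lemma}

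\begin{proof}
Fix an invertible $W\in\Mcal$ and a partition $F$. The block Cholesky factorization gives $W^*W=V^*V$ with $V,V^{-1}\in\Uc_F$. To recall it, write $W^*W$ with respect to $p_0$ and $1-p_0$, and put
\[
W^*W=\begin{pmatrix}A&B\\B^*&C\end{pmatrix},\qquad
V=\begin{pmatrix}A^{1/2}&A^{-1/2}B\\0&V_1\end{pmatrix}.
\]
Here $V_1$ is the triangular factor, obtained by induction on the number of blocks, of the positive invertible Schur complement $C-B^*A^{-1}B$. The diagonal blocks of $V$ are invertible, so $V^{-1}\in\Uc_F$. Since $VW^{-1}$ is unitary, we have $\|VYV^{-1}\|_2=\|WYW^{-1}\|_2$ for all $Y\in\Mcal$.

Let $D_F=\Ec_{\Dc_F}(D)$. This operator is scalar on each block, so
\[
\Phi_F(VD_FV^{-1})=\Phi_F(V)D_F\Phi_F(V)^{-1}=D_F.
\]
The operator $Y=V(X+D)V^{-1}$ belongs to $\Uc_F$, and
\[
\Phi_F(Y)=\Phi_F(VXV^{-1})+D_F+\Phi_F\big(V(D-D_F)V^{-1}\big).
\]
By similarity invariance, \eqref{eq:pinch} and Theorem~\ref{thm:HS}\eqref{it:inf},
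\begin{align*}
\beta(X+D)&=\beta(\Phi_F(Y))\le\|\Phi_F(Y)\|_2\\
&\le\|WXW^{-1}\|_2+\|D\|_2+\|W\|\,\|W^{-1}\|\,\|D-D_F\|_2.
\end{align*}
Keeping $W$ fixed, refine $F$; the last term tends to $0$. Now take the infimum over $W$ and apply Theorem~\ref{thm:HS}\eqref{it:inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:symbol}, we may assume that $f$ is a symbol for $S$. Proposition~\ref{prop:restrict} gives $\nu_S=f_*\nu_T$. The projections $q_t$ of~\eqref{eq:D} are $S$-invariant, and $q_1=1$ because the marginals of $\nu_T$ are the $\nu_{T_j}$.

Given a partition $F$, divide the range of $\rho$ into the sets
\[
K_0=\{\rho(0)\},\qquad K_k=\rho([0,t_k])\setminus\rho([0,t_{k-1}])\subseteq\rho([t_{k-1},t_k]).
\]
Subtracting two instances of Proposition~\ref{prop:restrict} by means of Theorem~\ref{thm:B}\eqref{it:block}, we get
\begin{equation}\label{eq:blocks}
\mu_S^{p_k}=f_*(\nu_T|_{K_k}),\qquad\tau(p_k)=\nu_T(K_k).
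\end{equation}
Let $N_F=\Ec_{\Dc_F}(S)=\sum_kc_kp_k$, where $c_k=\tau(p_kSp_k)/\tau(p_k)$. By Theorem~\ref{thm:B}\eqref{it:Lidskii} and~\eqref{eq:blocks}, $c_k$ is the $\nu_T$-average of $f$ over $K_k$. Since $f\circ\rho$ is uniformly continuous, the step functions $f_F=\sum_kc_k1_{K_k}$ converge to $f$ in $L^\infty(\nu_T)$. Moreover, \eqref{eq:pinch} and~\eqref{eq:blocks} give
\begin{equation}\label{eq:step}
\nu_{N_F}=(f_F)_*\nu_T,\qquad\nu_{S-N_F}=(f-f_F)_*\nu_T.
\end{equation}

The normal operators $N_F$ are bounded by $\|S\|$ and converge in $\|\cdot\|_2$ to the normal operator $N$. So their $*$-moments converge to those of $N$, and the first equality in~\eqref{eq:step} yields $\nu_N=f_*\nu_T$.

Finally, apply Lemma~\ref{lem:key} with $X=S-N_F$ and $D=N_F-N$. By the second equality in~\eqref{eq:step},
\[
\beta(S-N)\le\|f-f_F\|_{L^2(\nu_T)}+\|N_F-N\|_2\longrightarrow0.
\]
Hence $\beta(S-N)=0$, that is, $\nu_{S-N}=\delta_0$.
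\end{proof}

\begin{remark}
Only a weak form of Theorem~\ref{thm:HS}\eqref{it:inf} is needed above. Let $r(X)=\max\{|z|\mid z\in\supp(\nu_X)\}$. Since $r(S-N_F)\to0$, it suffices to have Lemma~\ref{lem:key} with $r(X)$ in place of $\beta(X)$. This requires just Brown's inequality $\beta(X)\le\|X\|_2$ from~\cite{B86} and the estimate $\inf_W\|WXW^{-1}\|_2\le r(X)$.

The estimate follows from Theorem~\ref{thm:HS}\eqref{it:powers} by a device of Rota~\cite{R60}. After scaling, suppose $r(X)<1$, and let $W=(\sum_{k=0}^{m-1}|X^k|^2)^{1/2}$ and $e_m=1_{[0,1]}(|X^m|)$. For $\xi\in\Hc$,
\[
\|WX\xi\|\le\|X\|\,\|W\xi\|,\qquad\|WX\xi\|^2=\|W\xi\|^2-\|\xi\|^2+\|X^m\xi\|^2.
\]
So $WXW^{-1}$ has norm at most $\|X\|$ and is contractive on $We_m\Hc$, whose projection has trace $\tau(e_m)$. Therefore, $\|WXW^{-1}\|_2^2\le1+\|X\|^2\tau(1-e_m)$, and the right side tends to $1$ as $m\to\infty$.
\end{remark}

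\section{Holomorphic functional calculus and joint Brown measures}\label{sec:hfc}

We end with the statement for several functions. For the Arens calculus in the Banach algebra generated by $T$, it is Theorem~11.5 of~\cite{CDSZ}.

\begin{thm}\label{thm:h}
Let $h=(h_1,\ldots,h_m)$, and let $h(T)=(h_1(T),\ldots,h_m(T))$ be defined by one of the calculi in Theorem~\ref{thm:main}. Then $\nu_{h(T)}=h_*\nu_T$, and
\[
P(h(T):K)=P(T:h^{-1}(K))
\]
for every Borel set $K\subseteq\Cpx^m$.
\end{thm}

\begin{proof}
Changing a set by a $\nu_T$-null set does not change its projection, so by Lemma~\ref{lem:symbol} we may assume that each $h_i$ is a symbol for $h_i(T)$. Proposition~\ref{prop:restrict} and Theorem~\ref{thm:HS}\eqref{it:proj} give $P(T:h_i^{-1}(B))\le P(h_i(T),B)$ for Borel sets $B\subseteq\Cpx$. Hence $P(T:h^{-1}(R))\le P(h(T):R)$ for rectangles $R$, and $h_*\nu_T\le\nu_{h(T)}$ on rectangles. The complement of a rectangle is a finite disjoint union of rectangles, so these probability measures are equal.

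The two projections in the statement thus have the same trace, and it suffices to compare them in either direction. For rectangles this has been done. For open $U$ and then for Borel $K$, the formulas~\eqref{eq:P} give
\begin{align*}
P(h(T):U)&=\bigvee_{R\subseteq U}P(T:h^{-1}(R))\le P(T:h^{-1}(U)),\\
P(h(T):K)&=\bigwedge_{U\supseteq K}P(T:h^{-1}(U))\ge P(T:h^{-1}(K)).\qedhere
\end{align*}
\end{proof}

\end{document}
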